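\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Finding a population is easier than weighing it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{population recovery} one tries to learn a distribution on $n$-bit strings from corrupted samples. Two exponential lower bounds are known: $\exp(\Omega(n^{1/3}))$ samples for general distributions under bit-flip noise, and $n^{\Omega(k)}$ samples for distributions on $k$ strings under deletion noise. We show that both disappear if the goal is a short list containing every string of probability at least $\eps$.

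For bit-flip noise we give a polynomial-time algorithm that needs no assumption on the distribution. We also determine the complexity, up to polynomial factors, for every list size $K\ge 4/\eps$. For deletion noise we give an algorithm whose running time is quasipolynomial in both $n$ and $k$. It also learns the distribution of the traces. Moreover, it recovers the population itself, weights included, in time $\poly(T)\cdot\exp(\polylog(nk))$ whenever $T$ traces at half the retention rate would suffice with unlimited computation.
\end{abstract}

\section{Introduction}

\subsection{The enumeration problem under bit-flip, erasure and deletion noise}

An instance of population recovery \cite{DRWY12,WY12} is an unknown distribution $\D$ on $\{0,1\}^n$. Each sample is produced by drawing a string from $\D$ and passing it through a known noisy channel. Call $x$ \emph{$\eps$-heavy} if $\D(x)\ge\eps$. To learn $\D$ one has to find the heavy strings and then weigh them.

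The first of these tasks was isolated by Batman, Impagliazzo, Murray and Paturi \cite{BIMP13}. An algorithm solves \emph{enumeration with list size $K$} if it outputs at most $K$ strings and, with probability at least $2/3$, these include every $\eps$-heavy string. The second task is \emph{estimation}: approximate $\D(x)$ to within $\eps$ for a given $x$. Enumeration reduces to estimation, and it is usually solved through this reduction. We show that the reduction can be exponentially wasteful.

We consider three channels, each with a parameter $0<\nu<1$. In all of them the coordinates are treated independently.

\paragraph{Bit-flip noise.} A bit is negated with probability $(1-\nu)/2$.

\paragraph{Erasure noise.} A bit survives with probability $\nu$ and otherwise becomes `?'. Replacing each `?' by a random bit turns this into bit-flip noise with the same $\nu$.

\paragraph{Deletion noise.} A bit survives with probability $\nu$, and the survivors are concatenated. The result is called a \emph{trace}. We write $\Del_\nu(x)$ for the law of a trace of $x$, and $\Del_\nu(\D)$ for the corresponding mixture. When $\D$ is a point mass, recovering it is the \emph{trace reconstruction} problem. Let $N(n,\nu)$ be the least number of traces from which every $x\in\{0,1\}^n$ can be reconstructed with probability $2/3$, with no limit on computation.

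\subsection{Our results}

Our first main result concerns bit-flip noise and arbitrary distributions.

\begin{theorem}\label{thm:flip}
Fix $0<\nu<1$. There are constants $c,C>0$ such that the following holds for all sufficiently small $\eps$ and all integers $K\ge4/\eps$. Let
\[
\mathcal E=\ln(1/\eps)+(K\eps^2)^{-1/3}.
\]
\begin{itemize}
\item Enumeration with list size $K$ under bit-flip noise can be solved with $e^{C\mathcal E}\log(2n)$ samples in time $e^{C\mathcal E}\poly(n)$.
\item If $n\ge 3K$, every algorithm for this problem needs at least $e^{c\mathcal E}$ samples.
\end{itemize}
In particular, a list of $\lceil1/\eps^2\rceil$ strings containing all $\eps$-heavy strings can be found in time $\poly(n,1/\eps)$.
\end{theorem}

To our knowledge, the best previous algorithm for this problem was the quasipolynomial one of \cite{BIMP13}. Polynomial time was known when $\D$ has polynomial support size, by a theorem of De, Saks and Tang \cite{DST16} that improved on \cite{WY12,LZ15}. For general $\D$, De, O'Donnell and Servedio \cite{DOS17} and Polyanskiy, Suresh and Wu \cite{PSW17} proved that estimation takes $\exp(\Theta(n^{1/3}\ln^{2/3}(1/\eps)))$ samples. Theorem~\ref{thm:flip} shows that for enumeration a cube root appears only when the list is forced to be shorter than about $1/\eps^2$.

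Our second main result concerns deletion noise. It turns any bound on the \emph{sample} complexity for \emph{one} string into a bound on the \emph{running time} for \emph{many} strings.

\begin{theorem}\label{thm:del}
Let $n\ge2$, $k\ge1$, $t=\lceil\log_2(k(n+1)+1)\rceil$ and $N=N(n,\nu/(2t))$. There is an algorithm that, given samples from $\Del_\nu(\D)$ for any $\D$ supported on at most $k$ strings, runs in time $(nkN)^{O(t^3)}\poly(1/\eps)$ and with probability at least $2/3$ outputs:
\begin{enumerate}
\item[(i)] a list of $(nkN)^{O(t^2)}$ strings containing every $\eps$-heavy string;
\item[(ii)] a distribution $\wh\D_1$ on the list with $\|\Del_\nu(\wh\D_1)-\Del_\nu(\D)\|_1\le\eps$;
\item[(iii)] a distribution $\wh\D_2$ on at most $k$ strings with $\|\Del_{\nu/2}(\wh\D_2)-\Del_{\nu/2}(\D)\|_1\le\eps$.
\end{enumerate}
\end{theorem}

Burudgunte, Valiant and Wang \cite{BVW26} proved that there is an absolute constant $c_0$ such that
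\begin{equation}\label{eq:bvw}
N(n,\nu)\le\exp\bigl(\nu^{-7/3}(\log_2n)^{c_0}\bigr)\qquad\text{for all $n\ge2$ and all $\nu>0$.}
\end{equation}
So the running time in Theorem~\ref{thm:del} is $\exp(\nu^{-7/3}\polylog(nk))\cdot\poly(1/\eps)$.

Population recovery under deletions was introduced by Ban, Chen, Freilich, Servedio and Sinha \cite{BCFSS19}. They showed that recovering $\D$ in total variation needs $n^{\Omega(k)}$ traces for $k\le n^{0.499}$. Narayanan \cite{Nar21} gave an algorithm with running time $\exp(\widetilde O(n^{1/3})k^3)$, and \cite{BCSS19} treats populations of random strings. We know of no earlier worst-case algorithm for any of (i)--(iii) that is subexponential in both $n$ and $k$. For $k=1$, quasipolynomial running time was left open in \cite{BVW26} and then achieved in \cite{OAI26a}, and polynomially many traces do not suffice \cite{OAI26b}. The case $k=1$ of Theorem~\ref{thm:del} gives another proof of quasipolynomial running time, using only the statement (\ref{eq:bvw}).

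The lower bound of \cite{BCFSS19} says that some populations are not determined by a reasonable number of traces. By part (iii), every population that is determined can be found efficiently.

\begin{corollary}\label{cor:instance}
Let $\D$ be supported on at most $k$ strings. Suppose that for each $\D'$ on at most $k$ strings with $\|\D'-\D\|_1>\delta$, some test distinguishes $\Del_{\nu/2}(\D')$ from $\Del_{\nu/2}(\D)$ with probability $2/3$ using $T$ samples. Then, given $T$ and samples from $\Del_\nu(\D)$, one can learn $\D$ to $\ell_1$-error $\delta$ with probability $2/3$ in time $\poly(T)\cdot\exp(\nu^{-7/3}\polylog(nk))$.
\end{corollary}

Indeed, each such $\D'$ has $\|\Del_{\nu/2}(\D')-\Del_{\nu/2}(\D)\|_1\ge2/(3T)$, so it suffices to output $\wh\D_2$ with $\eps=1/(2T)$. We do not know whether $\nu/2$ can be replaced by $\nu$ here.

We prove two further results on coordinatewise noise. The first determines how the exponent of the polynomial depends on the noise rate.

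\begin{theorem}\label{thm:rate}
Let $0<\nu<1$ and $0<\eps\le1/2$. Under bit-flip or erasure noise, enumeration can be solved with list size $M$, $M\log(2n)$ samples and time $M\cdot\poly(n)$, where $M=(1/\eps)^{O(\log(2/\nu))}$. Conversely, if $\nu$ and $\eps$ are below an absolute constant and $n\ge\ln(1/\eps)/\sqrt\nu$, then in either model the list size or the number of samples must be at least $(1/\eps)^{\Omega(\log(1/\nu))}$.
\end{theorem}

For comparison, estimation under erasures is polynomial \cite{MS13}, but its exponent is $\Theta(1/\nu)$ \cite{DOS17,PSW17}. Our last result identifies all finite memoryless channels that allow efficient enumeration. Such a channel replaces each letter $a$ of a string in $\Sigma^n$ by an independent draw from a distribution $W_a$ on a finite set.

\begin{theorem}\label{thm:general}
Fix a channel $(W_a)_{a\in\Sigma}$ with $|\Sigma|=q\ge2$. If no $W_a$ is a convex combination of the others, then enumeration can be solved with list size $\poly(1/\eps)$ in time $\poly(n,1/\eps)$. Otherwise the list size must be at least $\frac13\binom{n}{\lfloor\log_q(1/\eps)\rfloor}$, however many samples are used.
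\end{theorem}

\subsection{Our techniques}

All our algorithms grow a list of candidates one letter at a time, as in \cite{GL89,DRWY12,BIMP13}. The lower bounds for estimation show that it can be very expensive to refute a given light candidate. We prove that in a \emph{long} list, many candidates are cheap to refute.

For bit flips we arrange the candidates in a trie, in the spirit of the partial identification method of \cite{WY12}. Testing a candidate exactly at every branching node on its path has exponentially large variance. We instead penalize a mismatch by a factor $1-\sqrt f$, where $f$ is the fraction of candidates that leave the path at that node. The variance is then polynomial, and no string gives total weight more than $\sqrt K$ to $K$ candidates. The lower bound in Theorem~\ref{thm:flip} uses the generating function method of \cite{DOS17,PSW17}.

For deletions, the obstacle to growing a list is that a trace does not reveal where a given prefix ends. We avoid it by cutting each trace at a random point. What remains is a trace of a random \emph{suffix}, so we obtain a population of at most $k(n+1)$ strings in which every suffix of a heavy string is heavy. Next we split each trace into $O(\log(nk))$ weaker traces, a device from \cite{BVW26}. This gives access to higher moments of the population, which were also central in \cite{Nar21}. These moments form a matrix of low rank, and only quasipolynomially many well-separated candidates can be consistent with it. This last step, and the use of convex programming on the resulting list, follow the approach of Diakonikolas and Kane \cite{DK20} to latent variable models. We give a short proof of the version we need.

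\section{Preliminaries}

We assume that $\eps$ and the channel parameters are known rationals, and we do not track the polynomial cost of arithmetic to the required precision. By the median-of-means method, the mean of a random variable with second moment at most $V$ can be estimated to within $\eta$, with failure probability $\delta$, from $O(V\eta^{-2}\log(1/\delta))$ samples.

\paragraph{Tries.} Let $L$ be a nonempty set of strings of equal length. If $|L|=1$, the \emph{trie} of $L$ is a single leaf. Otherwise its root is labeled by the first coordinate on which the strings of $L$ disagree. This coordinate partitions $L$, and the children of the root are the tries of the parts. We write $i(v)$ for the label of a node $v$, and $v\prec x$ if $v$ is an internal node on the path to $x\in L$. The labels on a path are distinct.

For $v\prec x$, let $s_v$ be the number of strings below $v$ that leave the path of $x$ at $v$. Let $f_v$ be $s_v$ divided by the number of strings below $v$. Since $\prod_{v\prec x}(1-f_v)=1/|L|$, we have
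\begin{equation}\label{eq:path}
\sum_{v\prec x}f_v\le\ln|L|,\qquad \sum_{v\prec x}s_v=|L|-1 .
\end{equation}

\paragraph{Lower bounds.} All of our lower bounds use the following standard argument.

\begin{lemma}\label{lem:lb}
Let $X$ be a set of at least $3K$ strings. Suppose there are distributions $\D_*$ and $(\D_x)_{x\in X}$ such that $\D_x(x)\ge\eps$, and such that noisy samples from $\D_x$ and from $\D_*$ are within total variation distance $\eta$. Then enumeration with list size $K$ needs at least $1/(3\eta)$ samples.
\end{lemma}

\begin{proof}
Under $\D_*$, some $x\in X$ is listed with probability at most $1/3$. Under $\D_x$ it is listed with probability at least $2/3$. With $T$ samples these two probabilities differ by at most $T\eta$.
\end{proof}

\section{Reduction to a pruning problem}\label{sec:prune}

In this section the channel is memoryless, with input alphabet of constant size $q$. A \emph{test} for a string $x$ is a function $\psi\ge0$ on strings of the same length with $\psi(x)=1$. It has \emph{cost} at most $V$ if there is an efficiently computable function $g$ such that, for every $z$, a noisy copy $y$ of $z$ satisfies $\E g(y)=\psi(z)$ and $\E g(y)^2\le V$.

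Every test that we build from a list of $O(K)$ strings is determined by $O(K)$ coordinates, with $O(\log K)$ further bits for each. So the tests that can arise belong to a fixed family of size $\exp(O(K\log(nK)))$. We include this in the meaning of ``construct'' below.

\begin{proposition}\label{prop:prune}
Suppose that for every set $L$ of strings of equal length with $K<|L|\le qK$, we can efficiently construct tests $(\psi_x)_{x\in L}$ of cost at most $V$ such that
\[
\sum_{x\in L}\psi_x(z)\le\eps K/2\qquad\text{for every string } z .
\]
Then enumeration with list size $K$ can be solved with $O(V\eps^{-2}K\log(nK))$ samples in time $\poly(n,K,V,1/\eps)$.
\end{proposition}

\begin{proof}
Regard a test on strings of length $i$ as a function of the first $i$ letters of a string drawn from $\D$. By a union bound, with probability $0.9$ a single sample of the stated size estimates $\E_\D\psi$ to within $\eps/4$ for every test $\psi$ of cost at most $V$ in the family.

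We maintain a list of at most $K$ strings of length $i$ that contains the prefixes of all $\eps$-heavy strings. Extend each string by every letter to obtain $L$. If $|L|>K$, discard each $x$ for which the estimate of $\E_\D\psi_x$ is below $3\eps/4$. A prefix $x$ of a heavy string has $\E_\D\psi_x\ge\eps$, so it survives. Every survivor has $\E_\D\psi_x\ge\eps/2$. These expectations sum to at most $\eps K/2$, so there are at most $K$ survivors.
\end{proof}

For bit-flip noise put $\sigma^2=(1-\nu^2)/(4\nu^2)$.

\begin{lemma}\label{lem:product}
Under bit-flip noise, for any $\mu_i\in[0,1]$, the test $\prod_i(1-\mu_i\one[z_i\ne x_i])$ has cost at most $\prod_i(1+\sigma^2\mu_i^2)$.
\end{lemma}

\begin{proof}
Given $z$, the variables $h_i=\nu^{-1}\bigl(\one[y_i\ne x_i]-\frac{1-\nu}2\bigr)$ are independent, with means $\one[z_i\ne x_i]$ and variance $\sigma^2$. Take $g=\prod_i(1-\mu_ih_i)$.
\end{proof}

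\section{List bounds for bit-flip noise}

In this section we prove Theorem~\ref{thm:flip}. Write $B=1/(K\eps^2)$.

\subsection{An upper bound for bit-flip noise}

Let $L$ be a set of binary strings of equal length. For $x\in L$ and $v\prec x$ let $b_v=\one[z_{i(v)}\ne x_{i(v)}]$, and define
\[
\phi_x(z)=\prod_{v\prec x}\bigl(1-\sqrt{f_v}\,b_v\bigr),\qquad d_x(z)=\sum_{v\prec x}\sqrt{s_v}\,b_v .
\]

\begin{lemma}\label{lem:trie}
For every string $z$ and every $u\ge0$,
\[
\textup{(a)}\quad\sum_{x\in L}\phi_x(z)\le\sqrt{|L|},\qquad\qquad
\textup{(b)}\quad\sum_{x\in L:\ d_x(z)\le u}\phi_x(z)\le1+u .
\]
\end{lemma}

\begin{proof}
We use induction on $|L|$. Both claims are clear when $|L|=1$. Otherwise the root splits $L$ into the set $L_0$ of strings that agree with $z$ on its coordinate and the set $L_1$ of those that do not. Let $s=|L_0|$. For $x\in L_0$ the root affects neither $\phi_x(z)$ nor $d_x(z)$. For $x\in L_1$ it multiplies $\phi_x(z)$ by $1-\sqrt{s/|L|}$ and adds $\sqrt s$ to $d_x(z)$. Hence the sum in (a) is at most
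\[
\sqrt s+\bigl(1-\sqrt{s/|L|}\bigr)\sqrt{|L|}=\sqrt{|L|}.
\]
For (b), if $u<\sqrt s$ then only $L_0$ contributes, and induction applies. If $u\ge\sqrt s$, then $L_0$ contributes at most $\sqrt s$ by (a), and $L_1$ contributes at most $1+u-\sqrt s$ by induction.
\end{proof}

Part (a) already gives a polynomial-time algorithm. By Lemma~\ref{lem:product} and (\ref{eq:path}), $\phi_x$ has cost at most $|L|^{\sigma^2}$. Also $\sqrt{2K}\le\eps K/2$ when $K\ge8/\eps^2$, so Proposition~\ref{prop:prune} applies. For shorter lists we sharpen $\phi_x$ with a Jackson kernel.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:flip}]
We may assume $K\le\lceil1/\eps^2\rceil$. Set
\[
m=\lceil B^{1/3}\rceil,\qquad r=\eps K/8,\qquad\alpha=1/(m^2r).
\]
Let $U_{m-1}$ be the Chebyshev polynomial with $U_{m-1}(\cos\theta)=\sin(m\theta)/\sin\theta$, and let
\[
R(\xi)=\xi\cdot\bigl(U_{m-1}(\sqrt\xi)/m\bigr)^4 .
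\]
This is a polynomial of degree $2m-1$ with $R(1)=1$. The recurrence $U_{j+1}(y)=2yU_j(y)-U_{j-1}(y)$ shows that the absolute values of its coefficients sum to at most $81^m$. For $0\le\xi<1$ we have $0\le R(\xi)\le\min\{1,\ \xi/(m^4(1-\xi)^2)\}$. Since $e^{-w}/(1-e^{-w})^2\le w^{-2}$ for $w>0$, it follows that for $d\ge0$,
\[
0\le R(e^{-\alpha d})\le\min\{1,r^2/d^2\}=\int_r^\infty\one[d\le u]\,\frac{2r^2}{u^3}\,du .
\]
Given $L$ with $|L|\le2K$, use the tests $\psi_x(z)=\phi_x(z)R(e^{-\alpha d_x(z)})$. By Lemma~\ref{lem:trie}(b) and $\eps K\ge4$,
\[
\sum_{x\in L}\psi_x(z)\le\int_r^\infty(1+u)\frac{2r^2}{u^3}\,du=1+2r\le\eps K/2 .
\]

It remains to bound the cost. For $0\le j\le2m$, the function $\phi_xe^{-j\alpha d_x}$ has the form in Lemma~\ref{lem:product}, with
\[
\mu_{i(v)}=1-(1-\sqrt{f_v})e^{-j\alpha\sqrt{s_v}}\le\sqrt{f_v}+2m\alpha\sqrt{s_v}.
\]
By (\ref{eq:path}),
\[
\sum_i\mu_i^2\le2\ln(2K)+16m^2\alpha^2K=2\ln(2K)+1024B/m^2\le2\ln(2K)+1024m .
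\]
By the triangle inequality in $L^2$, the cost of $\psi_x$ is at most $81^{2m}(2K)^{2\sigma^2}e^{1024\sigma^2m}=e^{O(\mathcal E)}$. Proposition~\ref{prop:prune} completes the proof.
\end{proof}

\subsection{A lower bound for bit-flip noise}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:flip}]
Padding with zeros, we may take $n=3K$. We apply Lemma~\ref{lem:lb} with $X$ the set of unit vectors $e_1,\dots,e_n$. The choice $\D_*=\delta_0$ and $\D_{e_i}=(1-\eps)\delta_0+\eps\delta_{e_i}$ shows that $1/(3\eps)$ samples are needed. It is therefore enough to prove a lower bound of $\Omega(e^{c'm})$ when $m=\lfloor B^{1/3}\rfloor\ge1$, for some $c'=c'(\nu)>0$. The theorem follows by taking the geometric mean of the two bounds.

Let $r=\lceil12\eps K\rceil\le13\eps K$. Since $m\le\eps^{-1/3}$, we have $rm^2+1\le n$ for small $\eps$. Let $\mathcal U_w$ be uniform on the strings of weight $w+1$, and let $\mathcal U^i_w$ be $\mathcal U_w$ conditioned on the $i$th bit being $1$. Thus $\mathcal U_0^i=\delta_{e_i}$, and $\mathcal U_w^i\le\frac{n}{w+1}\,\mathcal U_w$ pointwise. We use a signed measure supported on squares, as in the dual polynomial for OR \cite{Spa08}. Put $c_j=(-1)^j\binom{2m}{m+j}/\binom{2m}{m}$. Then $c_0=1$, $|c_j|\le1$, and
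\begin{equation}\label{eq:moments}
\sum_{j=-m}^mc_j\,j^{2l}=0\qquad(0\le l<m),
\end{equation}
because a $2m$th finite difference annihilates polynomials of degree below $2m$. Define
\[
\Delta_i=\sum_{j=-m}^mc_j\,\mathcal U^i_{rj^2},\qquad
\D_*=\frac1Z\sum_{j=1}^m\frac{\mathcal U_{rj^2}}{j^2},\qquad
\D_{e_i}=\D_*+\eps\Delta_i,
\]
where $Z=\sum_{j=1}^mj^{-2}\le2$. For $j\ge1$ we have $2\eps\,\mathcal U^i_{rj^2}\le\mathcal U_{rj^2}/(2j^2)$ by the choice of $r$. Also $\Delta_i$ has total mass zero. So $\D_{e_i}$ is a probability distribution, and $\D_{e_i}(e_i)\ge\eps$.

The measure $\Delta_i$ is the product of a point mass on bit $i$ and a symmetric signed measure on the other $n-1$ bits. Hence, after noise, its $\ell_1$-norm is the sum of the absolute values of the coefficients of the generating function of the Hamming weight of those bits. With $a=\frac{1-\nu}2$ and $b=\frac{1+\nu}2$, this generating function is
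\[
F(\zeta)=(b+a\zeta)^{n-1}\sum_{j=-m}^mc_j\Bigl(\frac{a+b\zeta}{b+a\zeta}\Bigr)^{rj^2}.
\]
We bound it on the unit circle as in \cite{DOS17}. If $|\zeta|=1$, then $(a+b\zeta)/(b+a\zeta)=e^{\mathrm i\theta}$ for some $|\theta|\le\pi$, and $b+a\zeta=\nu/(b-ae^{\mathrm i\theta})$. Therefore
\[
|F(\zeta)|=\bigl(1+4\sigma^2\sin^2(\theta/2)\bigr)^{-(n-1)/2}\cdot\Bigl|\sum_jc_je^{\mathrm i\theta rj^2}\Bigr| .
\]
If $|\theta|\le1/(e^2mr)$, then by (\ref{eq:moments}) and Taylor's theorem the second factor is at most
\[
(2m+1)\frac{(|\theta|rm^2)^m}{m!}\le(2m+1)e^{-m}.
\]
Otherwise the first factor is at most $\exp(-\Omega_\nu(n/(mr)^2))$, and $n/(mr)^2=\Omega(B/m^2)=\Omega(m)$. In both cases $|F(\zeta)|\le(2m+1)e^{-c'm}$.

By Cauchy--Schwarz and Parseval, noisy samples from $\D_{e_i}$ and $\D_*$ are within total variation distance $\frac\eps2\sqrt{3K}\,(2m+1)e^{-c'm}$. Since $\eps\sqrt K=B^{-1/2}\le1/m$, this is at most $3e^{-c'm}$. Now apply Lemma~\ref{lem:lb}.
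\end{proof}

\section{List bounds for deletion noise}

In this section we prove Theorem~\ref{thm:del}. Let $\ell=k(n+1)$, so that $2^t>\ell$.

\subsection{Cutting and splitting traces}

\begin{lemma}[Cutting]\label{lem:cut}
There is a distribution $\D^+$ on at most $\ell$ strings, of lengths between $0$ and $n$, with the following properties. A sample from $\Del_\nu(\D)$ can be efficiently converted into a sample from $\Del_\nu(\D^+)$. Every suffix $u$ of every string $x$ satisfies $\D^+(u)\ge\nu\D(x)/(n+1)$.
\end{lemma}

\begin{proof}
Choose $S$ uniformly from $\{0,\dots,n\}$ and remove the first $S$ bits of the trace, or all of them if there are fewer. Let $x$ be the source string and let $J$ be the position of its $S$th surviving bit. Put $J=0$ if $S=0$, and $J=n$ if there is no such bit. For $j<n$, the event $J=j$ does not depend on which bits after position $j$ survive. So, given $x$ and $J$, the output is a trace of $x_{J+1}\cdots x_n$. Let $\D^+$ be the law of this suffix.

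We have $\Pr[J=0]=1/(n+1)$. For $j\ge1$, bit $j$ survives with probability $\nu$, and then some value of $S$ gives $J=j$. So $\Pr[J=j]\ge\nu/(n+1)$.
\end{proof}

\begin{lemma}[Splitting, after \cite{BVW26}]\label{lem:split}
For any $m\ge1$, one sample from $\Del_\nu(z)$ can be efficiently converted, without knowing $z$, into $m$ independent samples from $\Del_{\nu/m}(z)$.
\end{lemma}

\begin{proof}
Delete further bits so that the overall retention probability is $1-(1-\nu/m)^m\le\nu$. For each remaining bit, independently choose a $(\nu/m)$-biased random subset of $[m]$ conditioned to be nonempty. Append the bit to the outputs in that subset. Each bit of $z$ then reaches each output independently with probability $\nu/m$.
\end{proof}

\subsection{A sieve, and a bound on the number of survivors}

\begin{lemma}[Sieve]\label{lem:sieve}
Let $A$ map strings to $\R^d$, let $\mathcal P$ be a finitely supported distribution on strings, and let $V$ be the span of $\{A(z):\mathcal P(z)>0\}$. Let $0<\theta,\beta\le1$ and $\eta=\theta\beta^2/4$. Let $\wh G$ and $\wh H_x$ be symmetric matrices that are within $\eta$, in operator norm, of
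\[
G=\E_{z\sim\mathcal P}A(z)A(z)^\top\qquad\text{and}\qquad H_x=A(x)A(x)^\top .
\]
Say that $x$ \emph{survives} if $\wh G-\theta\wh H_x\succeq-2\eta I$. If $\mathcal P(x)\ge\theta$, then $x$ survives. If $x$ survives, then $A(x)$ is within Euclidean distance $\beta$ of $V$.
\end{lemma}

\begin{proof}
If $\mathcal P(x)\ge\theta$ then $G-\theta H_x\succeq0$, so $x$ survives. If $x$ survives then $G-\theta H_x\succeq-4\eta I$. A unit vector $w\perp V$ has $w^\top Gw=0$, and hence $\langle w,A(x)\rangle^2\le4\eta/\theta=\beta^2$.
\end{proof}

The next lemma is a variant of the covering theorem of \cite{DK20}. It is important that its bound does not depend on the number of coordinates, since in our application that number grows with the list.

\begin{lemma}\label{lem:geom}
Let $0<\tau\le1$ and $2^t>\ell$. Put
\[
\rho=\frac{\tau}{5\ell},\qquad\beta=\frac{(\rho/4)^t}{3},\qquad K=\Bigl(\frac{12\ell}{\beta}\Bigr)^t .
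\]
Let $Y$ be a finite set of vectors $a=(a_0,\dots,a_M)\in[-1,1]^{M+1}$ with $a_0=1$ and pairwise $\ell_\infty$-distances at least $\tau$. Suppose that all the tensors $a^{\otimes t}$, $a\in Y$, are within $\ell_\infty$-distance $\beta$ of one subspace $V$ of dimension at most $\ell$. Then $|Y|<K$.
\end{lemma}

\begin{proof}
\emph{Step 1: a few coordinates separate $Y$.} Restrict the tensors in $V$ to their entries $(i,0,\dots,0)$. This gives a subspace $V_1\subseteq\R^{M+1}$ of dimension $d\le\ell$, and every $a\in Y$ is within $\beta$ of $V_1$. Write a basis of $V_1$ as the columns of a matrix, and let $I$ index a set of $d$ rows whose determinant has maximum absolute value. By Cramer's rule, every row is a combination of these rows with coefficients in $[-1,1]$. So $\|v\|_\infty\le\ell\max_{i\in I}|v_i|$ for all $v\in V_1$. As $\beta\le\tau/(60\ell)$, distinct $a,a'\in Y$ satisfy
\begin{equation}\label{eq:sepI}
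\max_{i\in I}|a_i-a'_i|\ge\frac{\tau-2\beta}{\ell}-2\beta>2\rho .
\end{equation}

\emph{Step 2: splitting.} Let $Y'\subseteq Y$ with $|Y'|\ge2$. We claim that there are a coordinate $i$ and two subsets of $Y'$, each of size at least $|Y'|\beta/(12\ell)$, such that $a_i$ varies by at most $\beta$ within each subset and differs by more than $\rho$ between them.

Let $m_i$ be a median of $a_i$ over $Y'$. Suppose that for each $i\in I$, fewer than $|Y'|/(2\ell)$ points have $|a_i-m_i|>\rho$. Then more than half of the points, and hence at least two, are within $\rho$ of $m_i$ for every $i\in I$. This contradicts (\ref{eq:sepI}). So for some $i$, at least $|Y'|/(4\ell)$ points lie more than $\rho$ to one side of $m_i$. At least $|Y'|/2$ points lie at $m_i$ or on its other side. Cover $[-1,1]$ by at most $3/\beta$ intervals of length $\beta$, and in each of the two groups keep the points whose $i$th coordinate lies in the most popular interval. This proves the claim.

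\emph{Step 3: rank.} Suppose $|Y|\ge K$. Applying Step 2 recursively gives a complete binary tree of depth $t$ whose nodes are nonempty subsets of $Y$. Choose a point $a^s$ in each leaf $s$. At the $j$th split on the path to $s$, let $i_j$ be the coordinate used, and let $c_j$ be a value of that coordinate in the child \emph{not} on the path. Define the linear functional
\[
F_s=\bigotimes_{j=1}^t\frac{e_{i_j}-c_je_0}{2},\qquad\text{so that}\qquad F_s(a^{\otimes t})=\prod_{j=1}^t\frac{a_{i_j}-c_j}2 .
\]
Each factor in the product has absolute value at most $1$. At $a=a^s$ the product has absolute value at least $(\rho/2)^t=3\cdot2^t\beta$. At $a=a^{s'}$ with $s'\ne s$, the factor at which the two paths diverge has absolute value at most $\beta/2$.

Choose $v^{s'}\in V$ within $\beta$ of $(a^{s'})^{\otimes t}$. The coefficients of $F_s$ have $\ell_1$-norm at most $1$. So the $2^t\times2^t$ matrix $(F_s(v^{s'}))_{s,s'}$ has diagonal entries of absolute value at least $(3\cdot2^t-1)\beta$, and all its other entries have absolute value at most $3\beta/2$. It is strictly diagonally dominant, hence of rank $2^t$. But its rank is at most $\dim V\le\ell<2^t$, a contradiction.
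\end{proof}

\subsection{Finding the strings}

\begin{proof}[Proof of Theorem~\ref{thm:del}(i)]
Write $P_u=\Del_{\nu/(2t)}(u)$ and $\tau=1/(2N)$. Distinct strings $u,v$ of length $n$ can be told apart with probability $2/3$ from $N$ traces, so
\begin{equation}\label{eq:sep}
\|P_u-P_v\|_1\ge\frac2{3N}\ge\tau .
\end{equation}
The same holds for distinct strings of any equal length below $n$, because a trace of $0^ju$ can be simulated from a trace of $u$. Applying (\ref{eq:sep}) to strings of length one shows that $1/\nu\le N$. Let $\beta$ and $K$ be as in Lemma~\ref{lem:geom}; then $K=(nkN)^{O(t^2)}$.

For $j=0,\dots,n$ we compute a set $L_j$ of at most $K$ strings of length $j$ that contains the length-$j$ suffix of every $\eps$-heavy string. The set $L_0$ consists of the empty string. Given $L_{j-1}$, let $L=\{0u,1u:u\in L_{j-1}\}$. For a string $z$ of any length, define a vector $a(z)$ with $|L|^2+1$ coordinates by
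\[
a(z)_0=1,\qquad a(z)_{uv}=\E_{w\sim P_z}\mathrm{sign}\bigl(P_u(w)-P_v(w)\bigr)\quad(u,v\in L).
\]
Since $a(u)_{uv}-a(v)_{uv}=\|P_u-P_v\|_1$, the vectors $a(u)$ with $u\in L$ are $\tau$-separated in $\ell_\infty$.

Apply Lemma~\ref{lem:sieve} with $A(z)=a(z)^{\otimes t}$, $\mathcal P=\D^+$ and $\theta=\nu\eps/(n+1)$, and let $L_j$ be the set of survivors in $L$. By Lemma~\ref{lem:cut}, the suffixes of $\eps$-heavy strings survive. The space $V$ has dimension at most $\ell$, so Lemma~\ref{lem:geom} gives $|L_j|<K$. The output is $L_n$.

It remains to compute $\wh G$ and $\wh H_u$. Since $u$ and $v$ have the same length, the sign of $P_u(w)-P_v(w)$ is found by counting the occurrences of $w$ as a subsequence of each. This is a standard dynamic program. An entry of $A(z)A(z)^\top$ is a product of $2t$ coordinates of $a(z)$. It is therefore the mean of an efficiently computable $[-1,1]$-valued function of $2t$ independent samples from $P_z$. For a known string $u\in L$ we generate these samples ourselves. For $z\sim\D^+$, Lemmas~\ref{lem:cut} and~\ref{lem:split} produce them from one input trace.

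The matrices have dimension $d\le(4K^2+1)^t=(nkN)^{O(t^3)}$, and it suffices to estimate each entry to within $\theta\beta^2/(4d)$. We use fresh samples for each $j$, with failure probability $1/(100n)$ per round. The total time is $\poly(n,d,1/\beta,1/\theta)=(nkN)^{O(t^3)}\poly(1/\eps)$.
\end{proof}

\subsection{Fitting the weights}

The list size $K$ does not depend on $\eps$. We may therefore make the threshold for heaviness small in terms of $K$.

\begin{proof}[Proof of Theorem~\ref{thm:del}(ii) and (iii)]
Let $\delta=c\eps^2/K^2$ for a small absolute constant $c$. Run the preceding algorithm with threshold $\delta/k$ to obtain a list $L$ with $|L|\le K$. Let $\D'$ be $\D$ conditioned on its $(\delta/k)$-heavy strings. Then $\D'$ is supported on $L$ and $\|\D-\D'\|_1\le2\delta$.

Write $R_z=\Del_\nu(z)$ for part (ii) and $R_z=\Del_{\nu/2}(z)$ for part (iii). Let $S=\sum_{u\in L}R_u$, and define $b(z)\in[0,1]^L$ by
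\[
b(z)_u=\E_{w\sim R_z}\frac{R_u(w)}{S(w)},
\]
with $0/0=0$. For $z\in L$ the coordinates of $b(z)$ sum to $1$. Extend $R$ and $b$ linearly to distributions. Let $\pi,\pi'$ be distributions on $L$, and put $\Delta=R_\pi-R_{\pi'}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\|\Delta\|_1^2\le|L|\sum_w\frac{\Delta(w)^2}{S(w)}=|L|\sum_{u\in L}(\pi_u-\pi'_u)\bigl(b(\pi)-b(\pi')\bigr)_u\le2K\|b(\pi)-b(\pi')\|_\infty .
\end{equation}

By sampling, obtain estimates $\wh b(\D)$ and $\wh b(x)$, $x\in L$, each with Euclidean error at most $\delta$. Use linear programming to minimize $\|\sum_x\pi_x\wh b(x)-\wh b(\D)\|_\infty$ over distributions $\pi$ on $L$. The feasible point $\D'$ has value $O(\delta)$, so the minimizer satisfies $\|b(\pi)-b(\D')\|_\infty=O(\delta)$. By (\ref{eq:cs}), $\|R_\pi-R_\D\|_1=O(\sqrt{K\delta})\le\eps$. This proves (ii).

For (iii), first apply Lemma~\ref{lem:sieve} with $A=b$, $\mathcal P=\D$, $\theta=\delta/k$ and $\beta=\delta$. We can estimate $G$ because each input trace splits into two traces of retention probability $\nu/2$. The set $L'\subseteq L$ of survivors contains the support of $\D'$. So we may solve the linear program over distributions $\pi$ on $L'$, with the same guarantee.

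The vectors $\wh b(x)$, $x\in L'$, are within $2\delta$ of a subspace of dimension at most $k$. A singular value decomposition finds the subspace of dimension at most $k$ that minimizes the sum of their squared distances. Each of them is within $2\delta\sqrt K$ of this subspace, so their projections $\tilde b(x)$ satisfy $\|\tilde b(x)-b(x)\|_1\le3K\delta$. By Carath\'eodory's theorem for cones, we can compute weights $\omega_x\ge0$, at most $k$ of them nonzero, with
\[
\sum_{x\in L'}\omega_x\tilde b(x)=\sum_{x\in L'}\pi_x\tilde b(x).
\]
Summing the coordinates on both sides gives $\sum_x\omega_x=1+O(K\delta)$. Let $\wh\D_2=\omega/\sum_x\omega_x$. Then $\|b(\wh\D_2)-b(\D')\|_\infty=O(K\delta)$, and (\ref{eq:cs}) gives $\|R_{\wh\D_2}-R_\D\|_1=O(K\sqrt\delta)\le\eps$.

All the additional steps take time $\poly(n,k,K,1/\eps)$ and can be made to fail with probability at most $1/10$.
\end{proof}

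\section{List bounds for high noise and for general channels}

\subsection{An upper bound for high noise}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rate}]
It suffices to treat bit flips. Let $\gamma=1/(4\ln(e+\sigma))$ and $K=\lceil(16/\eps)^{1/\gamma}\rceil$. Then $\gamma\le1/4$ and $1/\gamma=O(\log(2/\nu))$. We follow the proof of Proposition~\ref{prop:prune}, but discard one string at a time. It is enough to show that when $K<|L|\le2K$, a random trial finds with probability at least $1/2$ a string $x\in L$ and a test $\psi$ for it with cost at most $|L|^9$ and $\E_\D\psi\le\eps/4$. Such a string is discarded. We ignore trials in which our bound on the cost exceeds $|L|^9$, so a prefix of a heavy string is never discarded. With high probability $O(nK)$ trials suffice in total.

We assign a number $\lambda\in[0,1]$ to each edge of the trie. Consider a node whose children hold fractions $f\le1-f$ of its strings.
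\begin{itemize}
\item If $f\ge e^{-1/\gamma}$, let $\chi=f^{1-\gamma}+(1-f)^{1-\gamma}-1$. The edge to a child with fraction $f'$ gets $\lambda=\chi/(f')^{1-\gamma}$.
\item Otherwise the edge to the smaller child gets $\lambda=1$. The other edge gets $\lambda=f^{1-\gamma}$ and is called \emph{soft}.
\end{itemize}
Let $\phi_x(z)=\prod_{v\prec x}(1-\lambda_v\one[z_{i(v)}\ne x_{i(v)}])$, where $\lambda_v$ belongs to the edge from $v$ towards $x$. In both cases, if one child has fraction $f'$ and the edge to the other child has value $\lambda$, then $(f')^{1-\gamma}+(1-\lambda)(1-f')^{1-\gamma}\le1$. By induction, $\sum_x\phi_x(z)\le|L|^{1-\gamma}$ for all $z$.

In a trial, choose $x\in L$ uniformly. On each non-soft edge of its path, independently round $\lambda$ to $1$ with probability $\lambda$ and to $0$ otherwise. Let $\psi$ be the resulting product and let $J$ be the number of edges rounded to $1$. The mean of $\E_\D\psi$ over the trial is at most $|L|^{-\gamma}\le\eps/16$.

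Let $H$ denote binary entropy in nats. Given that the path reaches a node of the first kind, that node contributes at most $2\chi\le4\gamma H(f)$ to $\E J$. Here we used $e^u-1\le2u$ on $[0,1]$. A node of the second kind contributes $f\le\gamma H(f)$. By the chain rule for entropy, $\E J\le4\gamma\ln|L|$. By Markov's inequality, with probability at least $1/2$ we have both $\E_\D\psi\le\eps/4$ and $J\le16\gamma\ln|L|$.

On a soft edge, $\sigma^2\lambda^2\le\sigma^2f^{3/2}\le f$. By Lemma~\ref{lem:product} and (\ref{eq:path}), the cost of $\psi$ is then at most $|L|(1+\sigma^2)^J\le|L|e^{J/(2\gamma)}\le|L|^9$.
\end{proof}

\subsection{A lower bound for high noise}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rate}]
It suffices to treat erasures. Let $h=\lfloor\ln(1/\eps)/\ln(8e)\rfloor$. Padding with zeros, take $n=\lfloor h/\sqrt\nu\rfloor$. Let $X$ be the set of strings of weight $h$, so that $|X|\ge(2\sqrt\nu)^{-h}$.

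Put $p_j=(h+j)/(2h)$ for $0\le j\le h$. By Lagrange interpolation there are numbers $a_j$ with $Q(0)=\sum_ja_jQ(p_j)$ for every polynomial $Q$ of degree at most $h$. They satisfy
\[
Z:=\sum_j|a_j|\le\sum_j\frac{(2h)^h}{j!\,(h-j)!}\le(4e)^h .
\]
Let $\mathcal B_p$ be the $p$-biased product distribution. For $x\in X$, let $\mathcal B^x_p$ be the same distribution with the bits in the support of $x$ set to $1$. Define
\[
\D_*=\frac1Z\sum_j|a_j|\,\mathcal B_{p_j},\qquad
\D_x=\D_*+(8e)^{-h}\Bigl(\delta_x-\sum_ja_j\mathcal B^x_{p_j}\Bigr).
\]
Since $\sum_ja_j=1$ and $\mathcal B^x_{p_j}\le2^h\mathcal B_{p_j}$ pointwise, $\D_x$ is a probability distribution with $\D_x(x)\ge(8e)^{-h}\ge\eps$.

The marginal of $\mathcal B^x_p$ on any $h$ coordinates is a polynomial in $p$ of degree at most $h$, and $\mathcal B_0^x=\delta_x$. So $\D_x$ and $\D_*$ have the same marginals on every set of $h$ coordinates. The total variation distance between their noisy samples is thus at most the probability that more than $h$ bits survive. This is at most $\binom nh\nu^h\le(e\sqrt\nu)^h$. By Lemma~\ref{lem:lb}, either the list size exceeds $\frac13(2\sqrt\nu)^{-h}$ or the number of samples is at least $\frac13(e\sqrt\nu)^{-h}$.
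\end{proof}

\subsection{General memoryless channels}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose first that $W_a=\sum_{b\ne a}\alpha_bW_b$ for a distribution $\alpha$. Fix $b$ with $\alpha_b\ge1/q$, and let $h=\lfloor\log_q(1/\eps)\rfloor$. For each set $S$ of $h$ coordinates, consider the population whose letters equal $a$ outside $S$ and are drawn independently from $\alpha$ on $S$. Its noisy samples have the same law as those of the string $a^n$. The string that equals $b$ on $S$ and $a$ elsewhere is $\eps$-heavy for it. Now apply Lemma~\ref{lem:lb} with $\eta=0$.

Suppose instead that no $W_a$ is a convex combination of the others. By the separating hyperplane theorem there are $\kappa\in(0,1]$ and functions $g_a$ on the output alphabet whose means $h_a(c)=\E_{W_c}g_a$ satisfy $h_a(a)=0$ and $\kappa\le h_a(c)\le1$ for $c\ne a$. Let $f_*=(\kappa/q)^2$, and choose $\gamma\in(0,1/2]$ with $q^\gamma\le1+\kappa f_*$.

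Consider a node of the trie of $L$, and let $w_a$ be the fraction of its strings that have letter $a$ there. Let $b$ be a most frequent letter and put $f=1-w_b$. To the edge with letter $a$ we assign a function $t_a\ge0$ with $t_a(a)=1$, so that
\begin{equation}\label{eq:node}
\sum_aw_a^{1-\gamma}\,t_a(c)\le1\qquad\text{for every }c\in\Sigma .
\end{equation}
\begin{itemize}
\item If $f>f_*$, let $t_a=1-h_a$. The sum in (\ref{eq:node}) is at most $q^\gamma-\kappa(1-w_c)\le q^\gamma-\kappa f\le1$.
\item If $f\le f_*$, let $\lambda=qf^{1-\gamma}/\kappa\le1$. Put $t_a=h_b/h_b(a)$ for $a\ne b$, put $t_b=1-\lambda h_b$, and call the edge with letter $b$ \emph{soft}. The terms with $a\ne b$ sum to at most $\lambda h_b(c)$, so (\ref{eq:node}) holds.
\end{itemize}
Let $\psi_x(z)$ be the product of the edge functions on the path to $x$, each evaluated at the corresponding letter of $z$. By (\ref{eq:node}) and induction, $\sum_x\psi_x(z)\le|L|^{1-\gamma}$.

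To estimate $\psi_x(z)$, replace each $h_a(z_i)$ by $g_a(y_i)$. A soft edge multiplies the second moment by at most $1+O(\lambda^2)=1+O(f)$. Any other edge multiplies it by $O(1)$. Such an edge leads to a child with fraction at most $1-f_*$, so a path contains $O(\log|L|)$ of them. Together with (\ref{eq:path}), this shows that $\psi_x$ has cost $|L|^{O(1)}$. Apply Proposition~\ref{prop:prune} with $K=\lceil(2q/\eps)^{1/\gamma}\rceil$.
\end{proof}

\end{document}
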